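\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, enumerate, amsthm}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\V}{\ensuremath{\mathbb{V}}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the characterization of\\ regular majority categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M.~Hoefnagel characterized regular majority categories by two inequalities between reflexive relations, by the Pairwise Chinese Remainder Theorem, and by Bergman's Double-projection Theorem. We give a simpler proof of this result. The Double-projection Theorem is proved first, directly from the definition. Applied to a single relation, it yields a Chinese Remainder Theorem for arbitrary reflexive relations, of which the other three conditions are special cases. One triangle of kernel pairs then gives all the converses.
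\end{abstract}

\section{Introduction}
In a lattice, the term $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$ returns the repeated value whenever two of its arguments coincide. A ternary term which behaves in this way is called a \emph{majority term}. The varieties having such a term can be recognized in several ways.

\begin{theorem}[\cite{Pix63,BP75}]\label{thm-varieties}
A variety $\V$ has a majority term if and only if any one of the following holds.
\begin{enumerate}[(i)]
\item Congruences $\alpha,\beta,\gamma$ on an algebra in $\V$ always satisfy
\[
\alpha\cap(\beta\circ\gamma)=(\alpha\cap\beta)\circ(\alpha\cap\gamma).
\]
\item A finite system $u\equiv a_i \pmod{\theta_i}$ in an algebra in $\V$ has a solution as soon as every two of its congruences have a common solution.
\item Two subalgebras of a finite product in $\V$ are equal as soon as they have the same image in each product of two factors.
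\end{enumerate}
\end{theorem}

The first condition is due to A.F.~Pixley. The second and third are known as the \emph{Pairwise Chinese Remainder Theorem} and \emph{Bergman's Double-projection Theorem}; see \cite{BP75} for their history, including the contribution of A.P.~Huhn.

M.~Hoefnagel introduced \emph{majority categories} in \cite{Hoe19}, and extended Theorem~\ref{thm-varieties} to regular categories in \cite[Theorem~5]{Hoe20}. His proof consists of two separate cycles of implications. One leads from the majority property through two inequalities for reflexive relations. The other leads from the majority property to the Chinese Remainder Theorem, and from there to the Double-projection Theorem. The inequalities are taken up again in \cite[Theorem~5.1]{Hoe20b}, and M.~Gran \cite{Gra26} has recently proved a Chinese Remainder Theorem for exact Mal'tsev categories by the calculus of relations. We know of no other proof of the whole theorem for regular categories.

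The aim of this note is to prove that theorem (Theorem~\ref{thm-main} below) by a shorter route. We begin with the Double-projection Theorem, and observe that deducing the Chinese Remainder Theorem from it requires neither symmetry nor transitivity of the relations involved. Once these two hypotheses are dropped, both inequalities become instances of the Chinese Remainder Theorem, and need no cycle of their own. The proof has one induction and applies the majority property once. It uses no embedding theorem and no result of \cite{Hoe20}.

Several ingredients have earlier sources. The induction in Lemma~\ref{lem-bergman} is the classical one of Baker and Pixley \cite{BP75}, with coordinates grouped as in \cite[Lemma~5]{Hoe20}. Lemma~\ref{lem-crt} uses an $n$-ary version of the ternary relation in \cite[Lemma~1]{Hoe20}, and the closure construction of \cite[Proposition~3]{Hoe20}. The kernel pairs in Lemma~\ref{lem-converse}, and its case (b), come from \cite[Lemma~2]{Hoe20}. For algebras, tolerances were linked with the Chinese Remainder Theorem by Chajda \cite{Cha80}, and reflexive relations in the presence of a majority term are studied in \cite{CR05,Lip17}. Reading the Chinese Remainder Theorem as a Helly property of balls is familiar from generalized metric spaces \cite{KP20}. Our contribution is the reduction of Hoefnagel's theorem to the single statement about reflexive relations in Lemma~\ref{lem-crt}.

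\section{Preliminaries}
Throughout, $\C$ is a \emph{regular} category \cite{BGO71}: finite limits and coequalizers of kernel pairs exist, and regular epimorphisms are stable under pullback. We call regular epimorphisms \emph{covers}. We quote only the standard facts that covers compose, and that every morphism factors as a cover followed by a monomorphism, its \emph{image}.

An \emph{element} of an object $X$ is a morphism $x\colon E\to X$. For a subobject $R$ of $X$, we write $x\in R$ when $x$ factors through a monomorphism $r\colon R_0\to X$ representing $R$. Since $r\in R$, an inclusion $R\leqslant R'$ can be tested on elements. Intersections and inverse images are computed on elements as for sets, so finitely many membership conditions define a subobject. For $f\colon X\to Y$, the image of $fr$ is denoted by $f(R)$, and we have $g(f(R))=(gf)(R)$.

\begin{lemma}\label{lem-elements}
Let $y\colon E\to Y$ be an element.
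\begin{enumerate}[(a)]
\item If $T$ is a subobject of $Y$ and $yq\in T$ for some cover $q$, then $y\in T$.
\item For $f\colon X\to Y$ and a subobject $R$ of $X$, we have $y\in f(R)$ if and only if $yq=fx$ for some cover $q$ and some $x\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $yq=th$, where $t$ represents $T$. As $t$ is monic, $h$ coequalizes any pair of which $q$ is the coequalizer. Hence $h=h'q$, and $y=th'$.

(b) Write $fr=me$ with $e$ a cover and $m$ monic. If $y=mh$, the pullback of $e$ along $h$ provides $q$ and $x$. The converse follows from (a).
\end{proof}

\begin{remark}\label{rem-covers}
When we choose a witness $x$ as in (b), we precompose all the elements in hand with $q$ and keep their names. This usual convention is called \emph{passing to a cover}. It preserves equations and memberships. Finitely many such steps amount to a single cover, so by (a), a membership proved at the end holds for the original elements.
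\end{remark}

A \emph{relation} is a subobject of a finite product. For binary relations we write $x\,R\,y$ for $(x,y)\in R$, and $R^{\op}$ for the opposite relation. The composite $R\circ S$ is the image of $\{(x,u,y)\mid x\,R\,u,\ u\,S\,y\}$ under the projection to $(x,y)$. Thus $(x,y)\in R\circ S$ exactly when, on a cover, there is $u$ with $x\,R\,u\,S\,y$. A relation $R$ on $X$ is \emph{reflexive} if $x\,R\,x$ for all elements $x$ of $X$. The \emph{effective} equivalence relations are the kernel pairs of morphisms.

\begin{definition}[\cite{Hoe19}]
$\C$ is a \emph{majority category} if every relation $R\leqslant X\times Y\times Z$ satisfies
\[
(x,y,z'),\ (x,y',z),\ (x',y,z)\in R\quad\Longrightarrow\quad(x,y,z)\in R
\]
for all elements $x,x',y,y',z,z'$ with a common domain.
\end{definition}

\section{The Double-projection Theorem}
We treat Bergman's theorem first, because the other conditions will be derived from it.

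\begin{definition}[\cite{Hoe20}]
The \emph{two-fold images} of $R\leqslant X_1\times\dots\times X_n$, where $n\geqslant2$, are its images $\pi_{ij}(R)\leqslant X_i\times X_j$ under the projections, for $i<j$. We say that $\C$ has \emph{finite $2$-fold subobject decompositions} if any two subobjects of such a product with the same two-fold images are equal.
\end{definition}

\begin{lemma}\label{lem-bergman}
A regular majority category has finite $2$-fold subobject decompositions.
\end{lemma}
\begin{proof}
Let $R,R'\leqslant X_1\times\dots\times X_n$ have the same two-fold images. We use induction on $n$, the case $n=2$ being trivial. Let $n\geqslant3$, and let $p_k$ be the projection which omits the $k$-th coordinate. Then $p_k(R)$ and $p_k(R')$ have the same two-fold images, so they are equal by induction.

Take an element of $R'$ and write it as $(x,y,z)$, where $z$ collects the last $n-2$ coordinates. Its image under $p_k$ lies in $p_k(R)$. So, on a cover, changing only its $k$-th coordinate gives an element of $R$. For $k=1,2,3$ we obtain
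\[
(x',y,z),\ (x,y',z),\ (x,y,z')\in R.
\]
The majority property, for $R\leqslant X_1\times X_2\times(X_3\times\dots\times X_n)$, gives $(x,y,z)\in R$. Hence $R'\leqslant R$, and $R=R'$ by symmetry.
\end{proof}

\section{The Chinese Remainder Theorem for reflexive relations}
Given reflexive relations $R_1,\dots,R_n$ on $X$ and elements $a_1,\dots,a_n\colon E\to X$, consider the following system in one unknown $u$:
\[
a_i\;R_i\;u\qquad(i=1,\dots,n).\tag{$*$}
\]
For equivalence relations this is the system $u\equiv a_i\pmod{R_i}$. A single condition is solved by $u=a_1$, so we assume that $n\geqslant2$.

\begin{definition}
The system $(*)$ is \emph{approximately solvable} if there are a cover $q\colon Q\to E$ and $u\colon Q\to X$ with $(a_iq,u)\in R_i$ for all $i$. It is \emph{approximately pairwise solvable} if every two of its conditions form an approximately solvable system. We say that $\C$ satisfies the \emph{PCRT for reflexive relations} if every approximately pairwise solvable system $(*)$ is approximately solvable.
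\end{definition}

The \emph{Pairwise Chinese Remainder Theorem} (PCRT) of \cite{Hoe20} is the special case in which all the $R_i$ are effective equivalence relations.

\begin{lemma}\label{lem-crt}
If $\C$ has finite $2$-fold subobject decompositions, then it satisfies the PCRT for reflexive relations.
\end{lemma}
\begin{proof}
Let $W\leqslant X^n$ be the image of $\{(a_1,\dots,a_n,u)\mid a_i\,R_i\,u\text{ for all }i\}$ under the projection which omits $u$. By Lemma~\ref{lem-elements}(b), $(a_1,\dots,a_n)\in W$ means precisely that $(*)$ is approximately solvable. The relation
\[
V=\bigcap_{i<j}\pi_{ij}^{-1}\bigl(\pi_{ij}(W)\bigr)
\]
contains $W$ and satisfies $\pi_{ij}(V)\leqslant\pi_{ij}(W)$. It therefore has the same two-fold images as $W$, and so $V=W$.

Now let $(*)$ be approximately pairwise solvable. Fix $i<j$ and, on a cover, let $u$ satisfy the $i$-th and $j$-th conditions. Replace each $a_k$ with $k\neq i,j$ by $u$. By reflexivity, $u$ solves the whole of the new system. The new tuple thus lies in $W$, which shows that $(a_i,a_j)\in\pi_{ij}(W)$. As $i<j$ were arbitrary, $(a_1,\dots,a_n)\in V=W$.
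\end{proof}

\section{Pixley's theorem and the main characterization}
Both of Hoefnagel's inequalities come from one system of four conditions.

\begin{lemma}\label{lem-inequalities}
If $\C$ satisfies the PCRT for reflexive relations, then any reflexive relations $R,S,T$ on an object satisfy
\begin{align}
(R\circ S)\cap(R\circ T)&\leqslant R\circ(S\cap T),\label{eq-one}\\
R\cap(S\circ T)&\leqslant(R\cap S)\circ(R\cap T).\label{eq-two}
\end{align}
\end{lemma}
\begin{proof}
Let $A,B,C,D$ be reflexive, and suppose that $(x,y)$ belongs to each of $A\circ C$, $A\circ D$, $B\circ C$ and $B\circ D$. Consider the system
\[
x\;A\;u,\qquad x\;B\;u,\qquad y\;C^{\op}\,u,\qquad y\;D^{\op}\,u.
\]
The first two conditions are solved by $x$, and the last two by $y$. The other four pairs are approximately solvable by the assumption on $(x,y)$. Hence the system is approximately solvable, that is, $(x,y)\in(A\cap B)\circ(C\cap D)$.

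Taking $(A,B,C,D)=(R,R,S,T)$ gives \eqref{eq-one}. Taking $(R,S,R,T)$ gives \eqref{eq-two}, since $R$ is contained in $R\circ R$, $R\circ T$ and $S\circ R$.
\end{proof}

\begin{lemma}\label{lem-converse}
Suppose that one of the following holds in $\C$ for effective equivalence relations: \textup{(a)} inequality \eqref{eq-one}; \textup{(b)} inequality \eqref{eq-two}; \textup{(c)} the PCRT. Then $\C$ is a majority category.
\end{lemma}
\begin{proof}
Let $r=(r_1,r_2,r_3)\colon R_0\to X\times Y\times Z$ represent a relation $R$, and let
\[
ra=(x,y,z'),\qquad rb=(x,y',z),\qquad rc=(x',y,z).
\]
The kernel pairs $\alpha,\beta,\gamma$ of $r_1,r_2,r_3$ form a triangle $a\;\alpha\;b\;\gamma\;c\;\beta\;a$. It suffices to find, on a cover, an element $u$ of $R_0$ with
\[
a\;\alpha\;u,\qquad a\;\beta\;u,\qquad b\;\gamma\;u,
\]
since then $(x,y,z)=ru\in R$.
\begin{enumerate}[(a)]
\item We have $(b,a)\in(\gamma\circ\alpha)\cap(\gamma\circ\beta)\leqslant\gamma\circ(\alpha\cap\beta)$. Take a witness $u$ for the last composite.
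\item We have $(a,c)\in\beta\cap(\alpha\circ\gamma)\leqslant(\beta\cap\alpha)\circ(\beta\cap\gamma)$. Take a witness $u$ for the last composite, and note that $b\;\gamma\;c\;\gamma\;u$.
\item The first two conditions on $u$ are solved by $a$, the first and third by $b$, and the last two by $c$. Apply the PCRT.\qedhere
\end{enumerate}
\end{proof}

We can now assemble the main theorem. Conditions (i)--(v) are those of \cite[Theorem~5]{Hoe20}, and (vi) is the additional condition through which our proof passes.

\begin{theorem}\label{thm-main}
For a regular category $\C$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is a majority category.
\item $(R\circ S)\cap(R\circ T)\leqslant R\circ(S\cap T)$ for all reflexive relations $R,S,T$ on any object.
\item $R\cap(S\circ T)\leqslant(R\cap S)\circ(R\cap T)$ for all reflexive relations $R,S,T$ on any object.
\item $\C$ satisfies the Pairwise Chinese Remainder Theorem.
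\item $\C$ has finite $2$-fold subobject decompositions.
\item $\C$ satisfies the PCRT for reflexive relations.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem-bergman} and~\ref{lem-crt} give (i) $\Rightarrow$ (v) $\Rightarrow$ (vi). Condition (vi) contains (iv), and implies (ii) and (iii) by Lemma~\ref{lem-inequalities}. Each of (ii), (iii) and (iv) implies (i) by Lemma~\ref{lem-converse}.
\end{proof}

The categorical form of Pixley's theorem \cite[Theorem~3]{Hoe20} follows as well.

\begin{corollary}
A regular category is a majority category if and only if $\alpha\cap(\beta\circ\gamma)=(\alpha\cap\beta)\circ(\alpha\cap\gamma)$ for all equivalence relations $\alpha,\beta,\gamma$ on any object. It is enough to require this for effective ones.
\end{corollary}
\begin{proof}
The right-hand side is always contained in $\beta\circ\gamma$ and in $\alpha\circ\alpha=\alpha$, so the equation amounts to \eqref{eq-two}. Apply Theorem~\ref{thm-main} and Lemma~\ref{lem-converse}.
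\end{proof}

\section{Concluding remarks}
Part of the brevity of this note comes from Remark~\ref{rem-covers}, which would also shorten the original proof. The following savings are independent of that convention.
\begin{enumerate}
\item In \cite{Hoe20}, conditions (ii) and (iv) are deduced from the majority property by two separate arguments (Lemmas~1 and~6 there), and (iii) is then obtained from (ii) by a further computation. Here all three are instances of Lemma~\ref{lem-crt}.
\item The induction of \cite[Lemma~6]{Hoe20} runs over systems of congruences. Each step translates solutions of three subsystems into elements of an image relation, and then translates the result back. Lemma~\ref{lem-bergman} runs the induction on the relation itself.
\item The translation from (iv) back to subobjects \cite[Lemma~4]{Hoe20} is no longer needed, and neither is a separate proof of (v) $\Rightarrow$ (i) \cite[Theorem~4]{Hoe20}.
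\end{enumerate}
The argument also gives a stronger conclusion than (iv). By (vi), the Pairwise Chinese Remainder Theorem in a regular majority category applies to all equivalence relations, effective or not, and equally to tolerances and preorders.

\end{document}
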